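\documentclass[aps,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\n}{{\bm n}}
\newcommand{\x}{{\bm x}}
\newcommand{\el}{{\bm \ell}}
\newcommand{\ue}{\hat{\bm e}}
\newcommand{\dd}{{\bf d}}
\newcommand{\pol}{{\bf e}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{Parity Decomposition of an Arbitrary Gravitational Wave Sky with Two Heliocentric Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forecasts for two space interferometers separate the circular polarization $V$ of a mHz background from its intensity by assuming an isotropic sky. We drop this assumption and determine, for every pair of LISA-like triangles at 1\,AU, whether a sky without circular polarization can imitate an isotropic $V$. If the triangles are related by inversion through the Sun, the antisymmetric cross spectrum responds to $V$ alone, for every direction, frequency and arm length. Its response exceeds that of LISA-Taiji by factors of 97 and 1.6 for wavelengths long and short compared with the baseline. We treat the other pairs in the low frequency approximation. LISA-Taiji rejects any unpolarized foreground after an annual average, but can be deceived by linear polarization. The remaining pairs with opposite tilts, which include the most sensitive proposals, cannot distinguish a weakly chiral background from an unpolarized anisotropic one.
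\end{abstract}
\maketitle

\section{introduction}

An excess of one helicity in a cosmological gravitational wave background would reveal parity violation in the early universe \cite{Alexander,Kahniashvili}. The excess is described by the Stokes parameter $V$, or by its ratio $\Pi=V/I$ to the intensity. A planar detector such as LISA responds only to the anisotropic part of $V$ \cite{Seto06}, so the monopole requires a network \cite{Seto07,SetoTaruya}.

Seto \cite{Seto20} showed that a mirror symmetry of the LISA-Taiji network separates $I$ from $V$ without loss. He worked with an isotropic sky in the low frequency approximation, and estimated a reach of $|\Pi|\Omega_{\rm GW}\sim10^{-12}$ (see also \cite{Orlando}). Chen {\it et al.} \cite{Chen1,Chen2} then found that reversing the tilt of Taiji's plane \cite{Wang21} gains an order of magnitude near 1\,mHz. A smaller separation gains a further factor of two \cite{Chen1}. Polarization separation with these alternative networks is also studied in \cite{WangLiu}.

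The mHz sky, however, is far from isotropic. The Galactic foreground is much stronger than the target, and it is correlated between the detectors \cite{Du}. The isotropic separations of \cite{Seto20,Orlando,Chen1,Chen2} do not tell us whether it leaks into $V$.

In this paper we settle the question for all pairs of LISA-like triangles on the Earth's orbit (Table~\ref{tab}). We obtain a parity decomposition that needs neither isotropy nor the low frequency approximation, and show that point inversion is the only geometry that allows it. We also show that the protection enjoyed by LISA-Taiji is lost in the networks favored in \cite{Chen1,Chen2}.

Several ingredients have precedents. Parallel triangles rotated by $180^\circ$ were used for isotropic $I$ and $V$ in \cite{Seto07,Smith,Thorne}. The numerical scan of isotropic sensitivities in \cite{Chen1} extends to opposite sides of the Sun. Parity rules for multipoles appear in \cite{Kudoh}, and the polarized multipole responses of LISA-Taiji in \cite{LiuNg}. A sky-independent separation of $I$ and $V$ is known for pulsar timing \cite{PTA}, which is blind to the monopole of $V$. To our knowledge, Results 1--4 below are new.

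\begin{table}[b]
\caption{Can a sky with $V=0$ imitate a small isotropic $V$? The triangles are $2\delta$ apart in ecliptic longitude. The first two rows use the low frequency approximation. Frequencies at which the response to $V$ vanishes are excluded.}
\label{tab}
\begin{tabular}{lcc}
\hline
network & unpolarized sky & any $(I,Q,U)$\\
\hline
opposite tilts, $\delta<90^\circ$ & yes & yes\\
equal tilts, any $\delta$ & no & yes\\
inverted pair & no & no\\
\hline
\end{tabular}
\end{table}

\section{Symmetries of the network}

We set $c=1$ and $k=2\pi f$. As usual, the spacecraft are regarded as fixed during each short data segment, and the noises of the two triangles are independent.

\subsection{global symmetry}

We use the frame co-rotating with the Earth, with the Sun at the origin and $\hat{\bm z}$ toward the ecliptic pole. The first triangle is centered at $R_E\hat{\bm r}$, where $R_E=1$\,AU and $\hat{\bm r}=(\sin\delta,\cos\delta,0)$. The second, denoted by a prime, is centered at $R_E(-\sin\delta,\cos\delta,0)$. We take $0<\delta\le90^\circ$. The baseline is along $\hat{\bm x}$, and its length times $k$ is
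\begin{equation}
\kappa=2kR_E\sin\delta .
\end{equation}

The plane of a LISA-like triangle is tilted by $\pm60^\circ$ from the ecliptic. Let the first plane be spanned by
\begin{equation}
\ue_1=(\hat{\bm r}+\sqrt3\,\hat{\bm z})/2,\quad \ue_2=(\cos\delta,-\sin\delta,0).
\end{equation}
The second plane is then its image under one of
\begin{equation}
g_+={\rm diag}(-1,1,1),\quad g_-={\rm diag}(-1,1,-1).
\end{equation}
The reflection $g_+$ gives {\it equal tilts}, as for LISA-Taiji ($\delta=20^\circ$). It exchanges the detectors and preserves the ecliptic pole. The mirror of \cite{Seto20} does neither. The rotation $g_-$ gives {\it opposite tilts}, as for the networks with $\delta=20^\circ$ and $\delta\simeq7^\circ$ in \cite{Chen1}.

Kepler's equation has a further symmetry: if $\x(t)$ is an orbit, so is $-\x(t)$. Applying it to all three spacecraft, we obtain two triangles related by point inversion at all times, even as their arms flex. We call this the {\it inverted pair}. It has opposite tilts and $\delta=90^\circ$.

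\subsection{internal symmetry}

Consider light that travels from spacecraft $i$ to spacecraft $j$ and back, along an arm of length $L_{ij}$ and direction $\el$. We label the round trip by its time of reflection. The perturbation of its duration has the Fourier transform
\begin{equation}
\rho_{ij}(f)=\int_0^{L_{ij}}\! ds\,\cos(ks)\;\el\el:{\bm h}(f,\x_j-s\el). \label{rho}
\end{equation}
The noise of laser $i$ enters $\rho_{ij}$ in proportion to $\sin kL_{ij}$, and cancels in
\begin{equation}
M_i=\sin(kL_{il})\,\rho_{ij}-\sin(kL_{ij})\,\rho_{il}. \label{mich}
\end{equation}
Up to a delay and a constant, this is the unequal-arm Michelson variable \cite{Tinto}. By a channel we mean a real linear combination of $M_1,M_2,M_3$, such as $A$, $E$ or $T$ \cite{Prince}.

Let $R_a^P(\n)$ be the response of channel $a$ to the wave $\pol^P(\n)e^{ik\n\cdot\x}$, where $\pol^+=\hat{\bm\theta}\hat{\bm\theta}-\hat{\bm\phi}\hat{\bm\phi}$ and $\pol^\times=\hat{\bm\theta}\hat{\bm\phi}+\hat{\bm\phi}\hat{\bm\theta}$. In Eqs.~(\ref{rho}) and (\ref{mich}), everything is real except the plane wave factor. Inversion preserves $\el\el$ and $L_{ij}$, and conjugates this factor. Hence the inverted pair satisfies
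\begin{equation}
R_a'^P(\n)=R_a^P(\n)^* \label{conj}
\end{equation}
at any frequency and for any shape of the triangle.

For an equilateral triangle of side $L$, the $A$ and $E$ channels can be rotated into each other to undo the cartwheel motion \cite{Seto20}. We may thus give them the detector tensors
\begin{equation}
\dd_A=\tfrac12(\ue_1\ue_1-\ue_2\ue_2),\quad \dd_E=\tfrac12(\ue_1\ue_2+\ue_2\ue_1).
\end{equation}
With the arm directions $\el_j$, we have $\dd_a=\sum_jw_{aj}\el_j\el_j$, where $w_{aj}=\frac43\dd_a:\el_j\el_j$. To first order in $k$, Eq.~(\ref{rho}) samples the wave at the midpoint of the arm. Let ${\bm m}_j$ be the midpoints relative to the center $\x_c$. Dropping a common normalization, we find
\begin{align}
R_a^P&=e^{ik\n\cdot\x_c}\left[F_a^P+ikH_a^P+O(k^2L^2)\right], \label{exp}\\
F_a^P&=\dd_a:\pol^P,\quad H_a^P=\sum_jw_{aj}(\el_j\el_j:\pol^P)\,\n\cdot{\bm m}_j. \nonumber
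\end{align}

The low frequency approximation keeps only $F_a^P$ in the bracket. It requires $kL\ll1$ but places no restriction on $\kappa$, and the two triangles may differ in size. For equal or opposite tilts we choose $\dd'_a=g_\pm\dd_ag_\pm$.

We will need the components of $\dd=16p\,\dd_A+4q\,\dd_E$. Define $a_x=(d_{yy}-d_{zz})/2$, and $a_y,a_z$ cyclically. Substitution gives $d_{zz}=6p$ and
\begin{align}
a_z+id_{xy}&=(-5p+iq)\,e^{-2i\delta},\nonumber\\
d_{xz}+id_{yz}&=\sqrt3\,(q+2ip)\,e^{-i\delta}, \label{comp}\\
a_x=-(9p+a_z)/2,&\quad a_y=(9p-a_z)/2. \nonumber
\end{align}

\section{gravitational wave background}

\subsection{general sky pattern}

Waves from different directions are taken to be uncorrelated. At each frequency, the sky is described in the $(+,\times)$ basis by a positive semidefinite matrix
\begin{equation}
S(\n)=\begin{pmatrix} I+Q & U-iV\\ U+iV & I-Q\end{pmatrix}
\end{equation}
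with arbitrary dependence on $\n$. The signal covariance of all channels is $\Sigma=\langle{\cal R}S{\cal R}^\dagger\rangle$. Here ${\cal R}$ stacks $R$ and $R'$, and $\langle\cdots\rangle$ is the average over $\n$. The cross spectrum is the block $C=\langle RSR'^\dagger\rangle$.

In the low frequency approximation,
\begin{equation}
C=\left\langle(IK^I+QK^Q+UK^U-iVK^V)\,e^{i\kappa n_x}\right\rangle, \label{C}
\end{equation}
where
\begin{align}
K^{I,Q}_{ab}&=F_a^+F_b'^+\pm F_a^\times F_b'^\times,\nonumber\\
K^{U,V}_{ab}&=F_a^+F_b'^\times\pm F_a^\times F_b'^+ .
\end{align}
An isotropic sky gives $C=\frac25(\gamma_II+\gamma_VV)$, with the real overlap reduction functions $\gamma_I=\frac52\langle K^I\cos\kappa n_x\rangle$ and $\gamma_V=\frac52\langle K^V\sin\kappa n_x\rangle$. An isotropic $V$ does not contribute to the blocks of $\Sigma$ that belong to a single triangle \cite{Seto06}.

Summing over polarizations, we have for traceless tensors
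\begin{equation}
K^I=2\,\tr(\dd\dd')-4\,\n\cdot\dd\dd'\n+(\n\cdot\dd\n)(\n\cdot\dd'\n). \label{KI}
\end{equation}
As $\n$ varies, {\it these forms span all symmetric bilinear forms in $(\dd,\dd')$}. Indeed, their span is rotation invariant, and the symmetric square of spin 2 contains $l=0,2,4$ once each. The form at $\n=\hat{\bm z}$ has a component in all three, because the Clebsch-Gordan coefficients $\langle2,2;2,-2|l,0\rangle$ are $1/\sqrt5$, $\sqrt{2/7}$ and $1/\sqrt{70}$.

\subsection{correlation analysis}

We begin with the planned LISA-Taiji geometry.

{\bf Result 1.} {\it For equal tilts, in the low frequency approximation, let $\bar C$ be the annual mean of ${\rm Re}\,C$. For any sky, the antisymmetric part of $\bar C$ is independent of $I$ and $Q$, and the symmetric part is independent of $U$ and $V$.}

In our frame the sky turns about $\hat{\bm z}$ once a year. The annual mean therefore replaces the Stokes parameters by their averages over $\phi$. These are unchanged by $\n\to g_+\n$, that is, $\phi\to\pi-\phi$. Since $g_+$ is a reflection, $F_a'^+(\n)=F_a^+(g_+\n)$ and $F_a'^\times(\n)=-F_a^\times(g_+\n)$. It follows that
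\begin{equation}
K^{X}_{ab}(g_+\n)=\pm K^X_{ba}(\n),
\end{equation}
with the minus sign only for $X=U$. In the real part of Eq.~(\ref{C}), $K^{I,Q,U}$ multiply $\cos\kappa n_x$, which is even under $g_+$, while $K^V$ multiplies the odd function $\sin\kappa n_x$. Changing variables from $\n$ to $g_+\n$ proves the result.

In particular, $\gamma_V$ is antisymmetric, so $\bar C_{AE}-\bar C_{EA}$ is the optimal odd combination of \cite{Seto20}, written in our basis. That estimator is thus unbiased by any unpolarized foreground, provided that all orbital phases receive equal weight. Weights that follow the annual modulation of the foreground would forfeit this guarantee.

For the rotation $g_-$ we have instead $F_a'^P(\n)=F_a^P(g_-\n)$ for both polarizations. The same change of variables shows that $\gamma_V$ is {\it symmetric} for opposite tilts, like $\gamma_I$.

The inverted pair needs neither the average nor the approximation.

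{\bf Result 2.} {\it For two triangles related by point inversion, at any frequency and time and for any sky,}
\begin{equation}
C_{ab}-C_{ba}=-2i\left\langle V\,(R_a^+R_b^\times-R_a^\times R_b^+)\right\rangle, \label{main}
\end{equation}
{\it while $C_{ab}+C_{ba}$ is independent of $V$.}

By Eq.~(\ref{conj}), $C=\langle RSR^T\rangle$. The symmetric and antisymmetric parts of $C$ therefore come from those of $S$, which contain $(I,Q,U)$ and $V$ respectively. This proves the result.

The decomposition remains lossless under a strong foreground. Suppose that the data are Gaussian, that time-frequency bins are independent, and that both triangles have the same real noise matrix. Let $\Sigma_t$ be the covariance including noise, and let ${\sf P}$ exchange the triangles. Since ${\cal R}^*={\sf P}{\cal R}$, the map $\Sigma_t\to{\sf P}\Sigma_t^*{\sf P}$ reverses $V$ and changes nothing else. Each bin contributes the real number
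\begin{equation}
\tr\left(\Sigma_t^{-1}\partial_\alpha\Sigma_t\,\Sigma_t^{-1}\partial_\beta\Sigma_t\right)
\end{equation}
to the Fisher matrix. Let $\alpha$ be a parameter of $V$ and $\beta$ one of $(I,Q,U)$. Applied to the four factors, the map conjugates the trace. At $V=0$ it also reverses its sign, so the trace vanishes. Marginalizing over the whole $(I,Q,U)$ sky, however bright, thus costs no Fisher information on a small $V$.

Under the same assumptions we obtain a test of $V=0$ that needs no foreground model. From the data $(s,s')$ of bin $j$, form $z_j={\rm Re}\sum_{ab}W_{ab}s_as_b'^*$, with any antisymmetric weights chosen in advance. If $V=0$, the map $(s,s')\to(s'^*,s^*)$ preserves the distribution of the data, and it reverses $z_j$. Given the $|z_j|$, the signs are therefore independent and equally likely. Hoeffding's inequality, used as in \cite{Efron}, gives for $\tau>0$
\begin{equation}
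\Pr\Big[\sum_jz_j>\tau\Big(\sum_jz_j^2\Big)^{1/2}\Big]\le e^{-\tau^2/2}.
\end{equation}

Result 2 has a converse, which is not limited to heliocentric orbits.

{\bf Result 3.} {\it Take two equilateral triangles in any position. Suppose that, at each frequency in some interval, a nonzero combination $\sum W_{ab}C_{ab}$ of their four $A,E$ cross spectra vanishes for every unpolarized sky. Then the triangles are related by point inversion.}

The weights may be complex and may depend on $k$. The hypothesis says that the four functions $\sum_PR_a^PR_b'^{P*}$ of $\n$ are linearly dependent. We normalize them as in Eq.~(\ref{exp}) and remove the common phase due to the baseline. Their Gram determinant is analytic in $k$, so it vanishes for all real $k$. Choose a sequence $k\to0$ along which unit-norm weights converge to some $W$.

In the limit, $\sum W_{ab}K^I_{ab}(\n)=0$ for all $\n$. By the spanning property, the nonzero tensor $\sum W_{ab}\,\dd_a\otimes\dd'_b$ is antisymmetric. It then has rank two, and its row and column spaces agree. Thus $(\dd_A,\dd_E)$ and $(\dd_A',\dd_E')$ span the same space, and the planes are parallel. With the choice $\dd'_a=\dd_a$, we have $W_{ab}\propto\epsilon_{ab}$.

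The zeroth order term in $k$ is even in $\n$, and the first order term is odd. We take the odd part of the relation, divide by $k$ and pass to the limit. This gives
\begin{equation}
\sum_{P,a,b}\epsilon_{ab}\,(H_a^P+H_a'^P)\,F_b^P=0. \label{odd}
\end{equation}
Let $\n$ be parallel to the planes, and rotate the basis so that $\ue_1=\n$. Only the polarization with an axis along $\ue_2$ couples, with $F_A=-1/2$ and $F_E=0$. Write ${\bm m}_j=r(\cos\psi_j,\sin\psi_j)$ and $\el_j=(-\sin\psi_j,\cos\psi_j)$, where $\psi_j=\psi+2\pi j/3$. Then
\begin{equation}
H_E=-\frac{4r}3\sum_j\sin\psi_j\cos^4\psi_j=-\frac{3r}4\sin3\psi .
\end{equation}
Equation~(\ref{odd}) becomes $r\sin3\psi+r'\sin3\psi'=0$. Turning $\n$ shifts $\psi$ and $\psi'$ together, so $r'=r$ and $\psi'=\psi+\pi$ modulo $2\pi/3$. This is point inversion.

\subsection{false parity signals}

One might hope to protect the other networks by a more elaborate analysis, using time dependence and auto spectra. We now show that this is impossible.

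{\bf Result 4.} {\it In the low frequency approximation, fix $f>0$ and an isotropic sky $(I_0,V_0)$. In each of the following cases there is a bounded function $u(\theta)$, independent of $I_0$ and $V_0$, such that the stated sky gives the same $4\times4$ covariance $\Sigma$ at all times.

(i) Opposite tilts, $\delta<90^\circ$: $I=I_0+V_0u(\theta)$ and $Q=U=V=0$.

(ii) Equal tilts: $I=I_0$, $U=V_0u(\theta)$ and $Q=V=0$.}

These skies are physical whenever $|\Pi|\sup|u|\le1$. For Gaussian waves, the chiral sky and its imitation then give identically distributed data. No observation time can separate them, even with perfectly known noise.

To prove this, let ${\cal M}(\theta)$ be the real part of the covariance due to a uniform ring at polar angle $\theta$. The ring carries $I$ in case (i) and $U$ in case (ii). Its covariance does not depend on time. Let ${\cal L}$ be the linear span of the matrices ${\cal M}(\theta)$, and put $\mu=\cos\theta$. The Gram operator $B\mapsto\int d\mu\,\tr(B{\cal M}){\cal M}$ is invertible on ${\cal L}$. Every element of ${\cal L}$ is therefore generated by a continuous pattern $u=\tr(B{\cal M})$. The imaginary part of the covariance is removed by averaging the sky with its image under $\n\to-\n$, which has the conjugate covariance.

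It remains to show that the covariance of an isotropic $V$ lies in ${\cal L}$. Take any linear functional that vanishes on ${\cal L}$, and let $W_{ab}$ be its real weights on the cross block. We must prove $\sum W_{ab}\gamma_{Vab}=0$.

Put $\Phi=\sum W_{ab}K^X_{ab}$, with $X=I$ or $U$, and let $c_m$ be the coefficient of $\cos m\phi$ in $\Phi$. Only $m\le4$ occurs, and $c_m$ is a polynomial in $\mu$ for even $m$. Averaging over the ring, we obtain
\begin{equation}
c_0J_0(\xi)-c_2J_2(\xi)+c_4J_4(\xi)+c_{\rm auto}(\mu)=0, \label{ring}
\end{equation}
where $\xi=\kappa\sin\theta$, and the polynomial $c_{\rm auto}$ comes from the single-triangle blocks.

The functions $1$, $J_0(\xi)$ and $J_1(\xi)/\xi$ are entire in $\mu$ and linearly independent over the rational functions of $\mu$. To see this, let $\mu\to i\infty$ through the zeros of $J_0(\xi)$. There $|J_1/\xi|$ falls as $|\mu|^{-3/2}$, which no rational function does. Now use
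\begin{equation*}
J_2=\frac{2J_1}{\xi}-J_0,\quad J_4=\Big(\frac{48}{\xi^2}-8\Big)\frac{J_1}{\xi}+\Big(1-\frac{24}{\xi^2}\Big)J_0 .
\end{equation*}
Equation~(\ref{ring}) then requires
\begin{equation}
c_2=(24/\xi^2-4)\,c_4,\quad c_0=3c_4. \label{null}
\end{equation}

In case (ii), Eq.~(\ref{null}) forces $c_4=0$ at $\theta=0$. At this point $F^++iF^\times=2\zeta e^{-2i\phi}$ with $\zeta=a_z+id_{xy}$, and $g_+$ conjugates $\zeta$. Hence
\begin{equation}
c_4|_{\theta=0}=4(W_{AE}-W_{EA})\,{\rm Im}(\zeta_A\zeta_E^*).
\end{equation}
Equation~(\ref{comp}) gives ${\rm Im}(\zeta_A\zeta_E^*)=5/64$. So $W$ is symmetric and annihilates the antisymmetric $\gamma_V$, as required.

In case (i), $\Phi$ is an even quartic polynomial in $\n$, so $c_4=\lambda\sin^4\theta$ with a constant $\lambda$. The terms $c_0,c_2,c_4$ make up the part $\Phi_e$ that is even in each component of $\n$. With $(X,Y,Z)=(n_x^2,n_y^2,n_z^2)$, Eq.~(\ref{null}) reads
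\begin{equation}
\Phi_e=8\lambda\left[Y^2+\eta\,(X-Y)\right],\quad \eta=3/\kappa^2 . \label{Pe1}
\end{equation}
For linear functions $\alpha,\beta$ of a detector tensor, we write $W[\alpha\beta]=\frac12\sum(W_{ab}+W_{ba})\,\alpha(\dd_a)\beta(\dd_b)$. The rotation $g_-$ reverses only $d_{xy}$ and $d_{yz}$, so Eq.~(\ref{KI}) gives
\begin{align}
\Phi_e=W\Big[&\,2\sum_i(1-2n_i^2)d_{ii}^2+\Big(\sum_in_i^2d_{ii}\Big)^2\nonumber\\
&-4(X+YZ)d_{yz}^2+4(Y+ZX)d_{xz}^2\nonumber\\
&-4(Z+XY)d_{xy}^2\Big]. \label{Pe2}
\end{align}
We compare Eqs.~(\ref{Pe1}) and (\ref{Pe2}) on the triangle $X+Y+Z=1$. The values at its vertices give the left column below, and the quadratic coefficients along its edges give the right column:
\begin{align}
W[a_x^2-d_{yz}^2]&=2\lambda\eta, & W[a_x^2+d_{yz}^2]&=2\lambda,\nonumber\\
W[a_y^2+d_{xz}^2]&=2\lambda(1-\eta), & W[a_y^2-d_{xz}^2]&=0,\nonumber\\
W[a_z^2-d_{xy}^2]&=0, & W[a_z^2+d_{xy}^2]&=2\lambda.\nonumber
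\end{align}
Consequently
\begin{align}
&W[a_z^2]=W[d_{xy}^2]=\lambda,\quad W[a_x^2+a_y^2]=2\lambda,\nonumber\\
&W[d_{xz}^2]=W[d_{yz}^2]=\lambda(1-\eta).
\end{align}

We now insert Eq.~(\ref{comp}). From $a_x^2+a_y^2=(81p^2+a_z^2)/2$ we get $\lambda=27W[p^2]$. From $a_z^2+d_{xy}^2=25p^2+q^2$ we get $W[q^2]=29W[p^2]$. Finally, $d_{xz}^2+d_{yz}^2=12p^2+3q^2$ gives
\begin{equation}
99\,W[p^2]=54(1-\eta)\,W[p^2].
\end{equation}
Since $\eta>0$, we conclude that $W[p^2]=W[q^2]=0$. Then
\begin{equation}
0=W[d_{xz}^2-d_{yz}^2]=12\sin2\delta\;W[pq].
\end{equation}
For $\delta<90^\circ$, the whole symmetric part of $W$ vanishes. Thus $W$ annihilates the symmetric $\gamma_V$, and the proof is complete. The excluded angle $\delta=90^\circ$ is that of the inverted pair.

If only cross spectra are used, as in the forecasts \cite{Chen1,Chen2}, case (i) extends to $|\Pi|=1$ at small $\kappa$. To show this, set $\kappa=0$. By the spanning property, rings generate all axisymmetric symmetric forms. Weights that annihilate them therefore satisfy $W[p^2]=W[a_z^2-d_{xy}^2]=W[d_{xz}^2-d_{yz}^2]=0$. The last two conditions read
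\begin{align}
\cos4\delta\;W[q^2]+10\sin4\delta\;W[pq]&=0,\nonumber\\
\cos2\delta\;W[q^2]+4\sin2\delta\;W[pq]&=0 .
\end{align}
Their determinant is $-4\sin2\delta\,(1+3\cos^22\delta)\neq0$. The Gram operator on symmetric cross spectra is thus invertible at $\kappa=0$, and its inverse is bounded nearby. Since $\gamma_V=O(\kappa)$, an unpolarized sky with a fractional anisotropy of only $O(\kappa)$ imitates a fully polarized background.

\subsection{detection prospects}

We now compare the responses to an isotropic $V$ for $kL\ll1$. When the noise spectra $N$ and $N'$ dominate, the signal-to-noise ratio obeys \cite{Seto20,Chen1}
\begin{equation}
SNR_V^2\propto T_{\rm obs}\int df\,\frac{\Gamma_V\,(\Pi\Omega_{\rm GW})^2}{f^6NN'},\quad \Gamma_V=\sum_{ab}\gamma_{Vab}^2 . \label{snr}
\end{equation}
For opposite tilts with $\delta<90^\circ$, this is an upper limit, since $I$ must also be fitted.

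About the baseline, $\gamma_V$ couples only tensor components of the same azimuthal order. For orders 1 and 2, the kernel $K^V$ is $n_x(1-n_x^2)$ and $n_x(1+n_x^2)/2$. Integrating, we recover the known expression \cite{SetoTaruya,Chen1} in the form
\begin{equation}
\gamma_V=4v_2(a_xd'_{yz}-d_{yz}a_x')+4v_1(d_{xy}d'_{xz}-d_{xz}d'_{xy}), \label{gv}
\end{equation}
with $v_1=j_1(\kappa)+j_3(\kappa)$ and $v_2=2j_1(\kappa)-j_3(\kappa)/2$. Put $b=(\sqrt3/2)\sin\delta$. For equal tilts and for the inverted pair ($\dd'_a=\dd_a$), Eq.~(\ref{comp}) gives
\begin{align}
\gamma^{\rm eq}_{VAE}&=2b^3j_1-\tfrac14b(5-3b^2)j_3,\\
\gamma^{\rm inv}_{VAE}&=\sqrt3\left(j_1-\tfrac3{32}j_3\right).
\end{align}
In both cases $\Gamma_V=2\gamma_{VAE}^2$. The first expression is the function $\Xi_3$ of \cite{Seto20}, up to sign.

For $kR_E\ll1$ ($f\ll0.3$\,mHz), the two functions tend to $8b^4kR_E/(3\sqrt3)$ and $2kR_E/\sqrt3$. For $\kappa\gg1$, they oscillate with the amplitudes $5\sqrt3(1+b^2)/(16kR_E)$ and $35\sqrt3/(64kR_E)$. The gains of the inverted pair in these limits are
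\begin{equation}
\frac{3}{4b^4}\simeq97,\qquad \frac{7}{4(1+b^2)}\simeq1.6,
\end{equation}
where the numbers refer to LISA-Taiji ($b^2=0.0877$). Neither ratio falls below unity for any $\delta$.

For opposite tilts with $\delta=20^\circ$, Eq.~(\ref{gv}) gives
\begin{equation}
\Gamma_V=0.697v_1^2-0.103v_1v_2+0.080v_2^2 .
\end{equation}
The corresponding gains of the inverted pair are 7.9 and 1.3. Between the limits the order can reverse: around 1--2\,mHz, the network with opposite tilts has the larger $\Gamma_V$.

A simple example shows how large its bias can be. Take an unpolarized source on the ecliptic, with sky-averaged intensity $I_s$. This is a rough model of the Galactic center, which lies within $6^\circ$ of the ecliptic. Its annual mean is $\bar C=\frac25\gamma_sI_s$. For $\kappa\to0$, the three responses are the quadratic forms
\begin{align}
\gamma_I&=108p^2+4(a_z^2-d_{xy}^2)+4(d_{xz}^2-d_{yz}^2),\nonumber\\
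\gamma_s&=\tfrac{405}2p^2+\tfrac54(a_z^2-d_{xy}^2)+5(d_{xz}^2-d_{yz}^2),\nonumber\\
\gamma_V&=\tfrac83\kappa\,(d_{xy}d_{xz}-2a_xd_{yz}),
\end{align}
as follows from Eqs.~(\ref{Pe2}) and (\ref{gv}). At $\delta=20^\circ$, their components $(AA,\,EE,\,AE=EA)$ are
\begin{align}
\gamma_I&=(0.346,\,0.531,\,-0.067),\nonumber\\
\gamma_s&=(0.633,\,0.705,\,0.205),\nonumber\\
\gamma_V&=\kappa\,(0.215,\,0.144,\,0.108).
\end{align}
A least squares fit of isotropic $I$ and $V$ to the four cross spectra returns $V\simeq2.1\,I_s/\kappa$. The spurious circular polarization exceeds the entire intensity of the source. For LISA-Taiji and for the inverted pair, it is zero.

\section{discussion}

We have extended the parity decomposition of \cite{Seto20} to arbitrary skies, and classified the heliocentric pairs by the foregrounds that they reject. The inverted pair rejects all of $(I,Q,U)$ at each instant, with no restriction on the arm lengths. Pairs with equal tilts reject $I$ and $Q$ over a year. For all other pairs, a detection of weak chirality must rest on a model of the sky. This should be weighed against their nominal sensitivity when the tilt of a future mission is chosen.

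Results 1 and 4 receive corrections of relative order $kL$, about 0.05 at 1\,mHz. They will leave some leakage in LISA-Taiji, and may weakly lift the degeneracies. Result 2 is free of them. It does neglect spacecraft velocities, planetary perturbations and calibration differences between channels. It also requires matching constellations, at least one of which is 1.4\,AU or more from the Earth. We have not evaluated Eq.~(\ref{snr}) for a specific mission design.

A rejected foreground still adds to the variance, and any circular polarization of its own is counted in Eq.~(\ref{main}). For binaries, the ensemble mean of $V$ vanishes if the two senses of revolution are equally likely, whatever their positions and orbital planes. Under this condition alone, the Galactic foreground gives the inverted pair no mean parity signal.

\end{document}
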